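# Fine structure of the snaking thresholds and instability of spoke-wheel solitons in a confined condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar dark soliton in a cylindrically trapped Bose-Einstein condensate acquires unstable modes $(p,l)$ near the chemical potentials $\sqrt2\,(2p+l+1)\hbar\omega_\perp$. We derive the first correction to this rule in closed form from the three-dimensional Gross-Pitaevskii equation, with a proved error bound. It holds when $l$ exceeds a constant times $(2p+l+1)^{2/3}$, and thus for almost all high modes. The correction lifts the oscillator degeneracy and shows that the error of the leading rule does not tend to zero. Chladni solitons bifurcate from each of these modes. We also prove that a spoke wheel with $l\ge2$ vortex lines has at least $2l-2$ growing modes at every chemical potential at which it exists.

---

A dark soliton survives only in a narrow superfluid. In a wider channel its nodal plane bends and breaks into vortex lines [1], which have been observed in ultracold gases [2]. The modes of this snaking instability are tied to stationary vortex patterns. Muñoz Mateo and Brand [3] named the patterns Chladni solitons and located their bifurcations from the dark soliton by separating length scales. For a Bose-Einstein condensate in a cylindrical harmonic trap they obtained, in trap units,

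$$\mu_{p,l}\approx\sqrt2\,n,\qquad n=2p+l+1, \tag{1}$$

where $p$ and $l$ are radial and azimuthal quantum numbers.

Their numerical results lie below Eq. (1) and show a splitting of levels with equal $n$, which the formula does not describe. A later study [4] rederived Eq. (1), added growth rates, and found numerically that the solitonic vortex is the only stable Chladni soliton. Rigorous results are available for uniform channels with Neumann walls, where the linear problem separates exactly. Aftalion, Gravejat and Sandier constructed the bifurcating branches in a strip [5]. Aftalion and Nguyen obtained solitonic vortices and spoke wheels in a cylinder by minimising the energy in symmetry classes [6]. Neither work treats a harmonic trap or dynamical stability.

Here we prove that, when $l^3/n^2$ exceeds an absolute constant,

$$\boxed{\ \mu_{p,l}=\sqrt2\left[n-\frac{\pi^2+12}{48}\,\frac{n^2}{l^3}-\frac{5\pi^2+6}{144\,l}\right]+O\!\left(\frac{n^4}{l^6}\right).\ } \tag{2}$$

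The condition excludes only a fraction $O(n^{-1/3})$ of the modes with given $n$. The splitting in Eq. (2) isolates each mode within its symmetry class, which lets us construct the corresponding Chladni solitons. We then prove the instability of all spoke wheels with $l\ge2$, with no asymptotic assumption.

***Gross-Pitaevskii model*** – In trap units and cylindrical coordinates $(r,\theta,z)$, with the coupling constant absorbed in $\Psi$,

$$2i\partial_t\Psi=\mathcal N[\Psi]\equiv-\nabla^2\Psi+2(|\Psi|^2-W)\Psi,\qquad W=\mu-\tfrac12r^2 . \tag{3}$$

Perturbations belong to $\mathcal F=\{f\in H^1(\mathbb R^3):rf\in L^2\}$. For $\mu>1$ there is a unique positive transverse ground state $\phi_\mu(r)$, and it has Gaussian decay [7].

We use a comparison principle of Brezis-Oswald type [8]. Let $\mathbb D$ be a disc or the plane, and let $\mathcal N[\psi_<]\le0\le\mathcal N[\psi_>]$ in $\mathbb D\times(0,\infty)$. Assume that $\psi_<\ge0$ vanishes at $z=0$, and that $\psi_>>0$ vanishes there at most linearly. Assume also that $(\psi_<-\psi_>)_+$ vanishes on $\partial\mathbb D$ and is bounded in $L^2(\mathbb D)$, uniformly in $z$. Then $\psi_<\le\psi_>$.

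Indeed, $\varrho=\psi_</\psi_>$ obeys $-\nabla\cdot(\psi_>^2\nabla\varrho)+2\psi_>^4\varrho(\varrho^2-1)\le0$. Multiply by $\varphi^2(\varrho-1)_+$, where $\varphi$ is a cutoff on the scale $R$. This gives

$$4\int\varphi^2\psi_>^2(\psi_<-\psi_>)_+^2\le\int|\nabla\varphi|^2(\psi_<-\psi_>)_+^2=O(1/R),$$

and we let $R\to\infty$.

For $1<\mu'<\mu$, the first arch of $\phi_{\mu'}\sin(\sqrt{2(\mu-\mu')}\,z)$ is a subsolution below $\phi_\mu$. Hence there is a real stationary kink $\psi$, odd in $z$, with $0<\psi\le\phi_\mu$ for $z>0$. By comparison it is unique, axisymmetric and increasing in $z$. It tends to $\pm\phi_\mu$ as $z\to\pm\infty$.

Imaginary and real perturbations of the kink are governed by

$$L=-\nabla^2+2\psi^2-2W,\qquad L_+=L+4\psi^2 .$$

Since $L\psi=0$, we have $L\ge0$ on functions odd in $z$. Since $L_+\partial_z\psi=0$, we have $L_+\ge0$. The limits $|z|\to\infty$ show that the essential spectrum of $L_+$ is positive, as is that of $L$ in each angular sector $l\ge1$. Thus $L_+$ is strictly positive on odd functions and in these sectors. By the implicit function theorem, $\psi$ is analytic in $\mu$.

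Growing modes are counted by a standard rule (cf. [9]).

*Counting rule.* Let $\mathcal A,\mathcal B$ be self-adjoint, with $\mathcal A$ strictly positive, $\mathcal B-\mathcal A$ bounded, and the essential spectrum of $\mathcal B$ positive. Then $4\nu^2d=-\mathcal{AB}d$ has as many independent solutions with $\nu>0$ as $\mathcal B$ has negative eigenvalues.

This holds because $\mathcal B+4\nu^2\mathcal A^{-1}$ increases strictly with $\nu$ and is positive for large $\nu$.

Let $\lambda_{0,l}\le\lambda_{1,l}\le\dots$ be the min-max values of $L$ on functions $f(r,z)\sin l\theta$. Take $\mathcal A=L_+$ and $\mathcal B=L$. The rule shows that each negative $\lambda_{p,l}$ accounts for one unstable mode with this angular dependence. The snaking thresholds are therefore the zeros of $\lambda_{p,l}(\mu)$.

**Theorem 1.** *There are absolute constants $K,C$ with the following property. Let $l^3\ge Kn^2$, and let $\mu^*_{p,l}$ be the explicit part of Eq. (2). Then $\lambda_{p,l}(\mu)>0$ for $\mu\le\mu^*_{p,l}-Cn^4/l^6$, and $\lambda_{p,l}(\mu)<0$ for $\mu\ge\mu^*_{p,l}+Cn^4/l^6$.*

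The next three sections contain the proof. In them $c$, $C$ and all implied constants are absolute, and $\mu$ is large. A prime means $\partial_r$, and $\partial$ means $\partial/\partial W$, both at fixed $z$. On radial functions, $\partial_r=-r\partial$ and $\nabla_\perp^2=r^2\partial^2-2\partial$.

***Kink solution beyond the Thomas-Fermi approximation*** – Where $W>0$, put

$$a=\sqrt W,\qquad \epsilon^2=\mu/a^6,\qquad \zeta=az,\qquad s=\operatorname{sech}\zeta,$$
$$T_0=\tanh\zeta,\qquad T_1=T_0+\zeta s^2,\qquad T_2=\zeta\,dT_1/d\zeta .$$

For $\zeta>0$ we have $T_0\le T_1\le2T_0$. We also have $0.1\,T_0\le T_1+T_2\le4T_0$, because $2\zeta^2s^2<0.9$.

The operator $\mathcal M=-\partial_\zeta^2+6T_0^2-2$ is at least 3 on odd functions, and

$$\mathcal MT_1=4T_0,\qquad \mathcal M(\zeta s^2)=4s^2T_0 . \tag{4}$$

Since $T_1-T_0$ and $T_2$ decay exponentially, the bounded odd functions $\mathcal M^{-1}T_{1,2}$ approach constants exponentially. They remain $O(T_0)$ under repeated application of $\zeta\partial_\zeta$.

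**Lemma 1.** *There is $\epsilon_*>0$ such that, where $\epsilon\le\epsilon_*$,*

$$\psi=aT_0+\psi_1+O(\epsilon^4aT_0),\qquad \psi_1=\frac{\nabla_\perp^2a}{a^2}\mathcal M^{-1}T_1+\frac{a'^2}{a^3}\mathcal M^{-1}T_2=O(\epsilon^2aT_0). \tag{5}$$

*Proof.* For $A(r)>0$, with the $T_j$ evaluated at $Az$,

$$A^{-1}\mathcal N[A\tanh Az]=2(A^2-W)T_0-T_1\nabla_\perp^2\ln A-(T_1+T_2)(A'/A)^2 .$$

Take $A=ae^{\pm b}$ with $b=C_0\epsilon^2$. Then $(A'/A)^2=r^2(\frac12\mp3b)^2/W^2$ and $|\nabla_\perp^2\ln A|\le C(1+b)\mu/W^2$, with $C$ independent of $C_0$. Note that $\mu/W^2=Wb/C_0$.

For the upper sign, the right side is at least $WT_0[2(e^{2b}-1)-Cb(1+b)^2/C_0]$. This is positive for large $C_0$. For the lower sign, it is at most

$$T_0\left\{-2W(1-e^{-2b})+[C(1+b)\mu-0.9\,r^2b^2]/W^2\right\}.$$

Choose $b_0$ so that the square bracket is negative whenever $b\ge b_0$ and $r^2\ge\mu$. Then choose $C_0$ so large that the first term dominates for $b\le b_0$. For large $\mu$, the inequality $b\ge b_0$ implies $r^2\ge\mu$.

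We thus have a supersolution that diverges as $W\to0$ and a subsolution that vanishes there. Comparison gives $\psi=aT_0[1+O(\epsilon^2)]$ for $\epsilon\le1$.

The correction $\psi_1$ cancels $\mathcal N[aT_0]=-\nabla_\perp^2(aT_0)$ at linear order. By Eq. (4),

$$\mathcal N[aT_0+\psi_1\pm B\epsilon^4aT_1]=\epsilon^4a^3T_0\left[\pm4B+O(1+B\epsilon^2+B^2\epsilon^4)\right]$$

as long as $B\epsilon^4\le1$. Take $B=C/\epsilon_*^2$. By the first step, these two functions enclose $\psi$ on the circle $\epsilon=\epsilon_*$. For small $\epsilon_*$ they are a positive supersolution and subsolution inside it. Comparison proves Eq. (5). ∎

***Transverse wave equation*** – Define

$$w=l^2/\mu,\qquad \delta=\mu^2/l^3,\qquad k^2=W-l^2/r^2 .$$

Until the end of Lemma 3, assume $l\le\mu$ and $\delta\le\delta_0$, where $\delta_0$ is a small constant. Then $\delta^2=\mu/w^3$ and $1/\mu\le1/l\le1/w\le\delta$. The outer part of the cloud is classically forbidden:

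$$-k^2\ge c(w+|W|)\quad(W\le w/3),\qquad l^2/r^2-2W\ge cw\quad(W\le w/6). \tag{6}$$

We redefine $a$ in that part. Set $a^2=w\,\vartheta(W/w)$, where $\vartheta(x)\ge\max(x,1/16)$ is a fixed smooth function, equal to $x$ for $x\ge1/8$ and to $1/16$ for $x\le0$. With $\epsilon$ and $\zeta$ redefined accordingly, $\epsilon\le C\delta$ everywhere.

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(dz)$, and $\int$ carries the measure $r\,dr$. The operator

$$H=-\partial_z^2+a^2(1-2s^2)$$

has the normalised zero mode $u=\sqrt{a/2}\,s$, and $H\ge a^2$ on $u^\perp$. Hence $G=H-k^2\ge cw$ on $u^\perp$.

Let $h=-\partial_r^2-r^{-1}\partial_r-k^2$. This is the oscillator behind Eq. (1), with eigenvalues $\sqrt2\,n-\mu$.

**Lemma 2.** *There are potentials $U_\pm=O(\mu a^{-4})$ which, for $W\ge w/6$, satisfy*

$$U_\pm=-\frac{\pi^2+3}{72}\left(\frac1W+\frac{3\mu}{W^2}\right)+\frac{\pi^2}{48}\frac{l^2}{W^3}+O\!\left(\frac{\delta\mu}{W^2}\right). \tag{7}$$

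*If the $p$th eigenvalue of $h+U_-$ is positive, then $\lambda_{p,l}>0$. If that of $h+U_+$ is negative, then $\lambda_{p,l}<0$.*

Besides the change of the kink profile, Eq. (7) contains the diagonal and mass corrections familiar from second-order Born-Oppenheimer theory [10]. We prove it directly, since we need bounds that are uniform as the mode approaches the edge of the cloud.

*Proof.* (i) *Localisation.* Let $Q$ be the quadratic form of $L$ in sector $l$. Put $V_0=2\psi^2-2a^2T_0^2$ for $W\ge w/8$, and $V_0=0$ elsewhere. On functions supported in $W\ge w/8$, $Q$ equals

$$Q_V[f]=\int\left\{\|f'\|^2+\langle f,(G+V)f\rangle\right\}$$

with $V=V_0$. Choose smooth functions of $W/w$ with $\varphi_1^2+\varphi_2^2=1$, such that $\varphi_1=0$ for $W\le w/8$ and $\varphi_1=1$ for $W\ge w/6$. Put $V_\pm=V_0\pm(\varphi_1'^2+\varphi_2'^2)$. Lemma 1 gives $|V_\pm|\le C\mu a^{-4}\le C\delta^2w$. The IMS localisation formula and Eq. (6) give

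$$Q[f]\ge Q_{V_-}[\varphi_1f]+cw\!\int\|\varphi_2f\|^2,\qquad Q[\varphi_1f]\le Q_{V_+}[f]. \tag{8}$$

(ii) *Completing the square.* Write $f=\chi(r)u+\eta$ with $\langle u,\eta\rangle=0$. The solution of $Hv=2u'$ in $u^\perp$ is

$$v=-\frac{a'}{2a^3}\Big(\zeta^2-\frac{\pi^2}{12}\Big)u .$$

Define

$$m=\langle v,Hv\rangle=\frac{\pi^2a'^2}{12a^4},\qquad \gamma=\langle v,Gv\rangle=m-k^2\|v\|^2,$$
$$U=\|u'\|^2+\langle u,Vu\rangle-mk^2,\qquad g=Vu-\partial\big(r^2\partial u+r^2k^2\,v/r\big).$$

The terms of $Q_V$ that mix $\chi$ and $\eta$ are $2\int\{-\chi'\langle u',\eta\rangle+\chi\langle u',\eta'\rangle+\chi\langle Vu,\eta\rangle\}$. Integrate $\chi\langle u'-k^2v,\eta'\rangle$ by parts and use $2u'-k^2v=Gv$. They become

$$2\int\left\{-\chi'\langle Gv,\eta\rangle+k^2\chi\langle v,\eta'\rangle+\chi\langle g,\eta\rangle\right\}.$$

With $\rho=\eta-\chi'v$, we obtain the exact identity

$$Q_V[f]=q[\chi]+S+\int\{\langle\eta,V\eta\rangle+2\chi\langle g,\eta\rangle\}, \tag{9}$$

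where

$$q[\chi]=\int\{(1-\gamma)(\chi'^2-k^2\chi^2)+U\chi^2\},\qquad S=\int\{\|\eta'+k^2\chi v\|^2+\langle\rho,G\rho\rangle\}\ge cw\!\int\|\rho\|^2 .$$

For $W\le0$ we have $v=g=U=0$. For $W\ge0$ we have $r^2\le2\mu$, $r^2k^2=O(\mu a^2)$ and $\|v/r\|=O(a^{-4})$. Each $\partial$ applied to these quantities or to $u$ costs a factor $O(a^{-2})$. Therefore

$$\|v\|\le C\epsilon/a,\qquad \|r(v/r)'\|\le C\epsilon^2,\qquad |\partial^j\gamma|\le C\epsilon^2a^{-2j},\qquad \|g\|+|U|\le C\epsilon^2a^2 .$$

Insert $\eta=\chi'v+\rho$ in the last integral of Eq. (9), and use $\epsilon^2a^2\le C\delta^2w$. By Young's inequality, its modulus is at most $\frac12S+C\delta Z[\chi]$, where

$$Z[\chi]=\int\epsilon^2\{\chi'^2+(2a^2-k^2)\chi^2\}\ge\int\epsilon^2(\chi'^2+a^2\chi^2).$$

Set $q_\pm=q\pm(C+1)\delta Z$, with $V=V_\pm$ respectively. Then

$$Q_{V_-}[f]\ge q_-[\chi]+\tfrac12S,\qquad Q_{V_+}[f]\le q_+[\chi]+\tfrac32S-\delta Z[\chi]. \tag{10}$$

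In $q_\pm$, the coefficient of $\chi'^2-k^2\chi^2$ is $1+\Gamma$, with $\partial^j\Gamma=O(\epsilon^2a^{-2j})$. In terms of $\sqrt{1+\Gamma}\,\chi$, these are the forms of $h+U_\pm$, where $U_\pm=U+O(\delta\mu a^{-4})$.

(iii) *Lower bound.* If $\lambda_{p,l}\le0$, then $Q\le0$ on a space of dimension $p+1$. By Eqs. (8) and (10), the map $f\mapsto\langle u,\varphi_1f\rangle$ is injective on that space, and $q_-\le0$ on its image. This proves the first implication.

(iv) *Upper bound.* Let $\mathcal H$ be the operator of $q_+$, and let $\Pi$ project on its negative eigenfunctions. For $\chi$ in the range of $\Pi$, take $\eta=\chi'v$. This is admissible because $\chi e^{il\theta}\in H^2_{\rm loc}$ and $v/r$ is smooth. We have

$$\eta'+k^2\chi v=-(h\chi)v+\chi'r(v/r)',\qquad \mathcal H\chi=(1+\Gamma)h\chi-\Gamma'\chi'+O(\epsilon^2a^2)\chi .$$

With $F=\mu a^{-8}$, it follows that

$$S\le C\int F(\mathcal H\chi)^2+C\delta^2Z[\chi].$$

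Let $\Lambda$ be the maximum of $\int F(\mathcal H\chi)^2/|q_+[\chi]|$ on the finite-dimensional range of $\Pi$. A normalised maximiser obeys $-\Pi F\mathcal H\chi=\Lambda\chi$. Hence

$$\Lambda=-q_+[\sqrt F\chi]+\int(1+\Gamma)(\sqrt F)'^2\chi^2\le C\sup Fa^2\le C\delta^2 .$$

Equation (10) now gives $Q_{V_+}[f]\le(1-C\delta^2)q_+[\chi]<0$ for all nonzero $\chi$ in that range. Together with Eq. (8), this proves the second implication.

(v) *The potential.* Let $W\ge w/6$. We use the integrals over $\zeta\in\mathbb R$

$$\int\zeta s^2T_0\,d\zeta=1,\qquad \int\zeta^2s^2d\zeta=\frac{\pi^2}6,\qquad J\equiv\int\zeta^2s^4d\zeta=\frac{\pi^2-6}9 .$$

They give $\int\zeta s^2T_1d\zeta=1+J$ and $\int\zeta s^2T_2d\zeta=J/2$. By Lemma 1, $V=4aT_0\psi_1+O(\epsilon^4a^2)$. The second identity in Eq. (4) removes $\mathcal M^{-1}$ from the expectation value, and we find

$$\langle u,Vu\rangle=\frac{1+J}2\frac{\nabla_\perp^2a}a+\frac J4\frac{a'^2}{a^2}+O(\epsilon^4a^2),\qquad \|u'\|^2=\frac{1+J}4\frac{a'^2}{a^2}.$$

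Substituting $a'^2/a^2=r^2/(4W^2)$, $\nabla_\perp^2a/a=-1/W-r^2/(4W^2)$ and $r^2=2(\mu-W)$ yields Eq. (7). ∎

***Bifurcation points*** – It remains to average Eq. (7) over an eigenfunction. A hypervirial identity [11] does this uniformly in $p$.

**Lemma 3.** *Let $(h+\tilde U)\chi=\lambda\chi$, with $\tilde U=O(\mu a^{-4})$, $|\lambda|\le1$ and $\int\chi^2=1$. Write $\overline F=\int F\chi^2$. Then*

$$\overline{U_\pm}=-\sqrt2\left[\frac{\pi^2+12}{96}\,\delta+\frac{5\pi^2+6}{144\,l}\right]+O(\delta^2). \tag{11}$$

*Proof.* For $\sigma\ge0$ put $y=a^2+\lambda+\sigma$, $I_j(\sigma)=\overline{y^{-j}}$ and $I=I_1(0)$. Since $1/w\le\delta$, we have $\overline{a^{-2j}}=I_j(0)[1+O(\delta)]$.

Multiply the eigenvalue equation by $\varphi^2\chi$, where $\varphi=1$ for $W\le w/6$ and $\varphi=0$ for $W\ge w/3$. By Eq. (6),

$$\overline{(w+|W|)\mathbf 1_{W\le w/6}}\le C\,\overline{\varphi'^2}\le C\delta^2w^2I . \tag{12}$$

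Multiplying instead by $a^{-5}\chi$ gives $\int a^{-5}\chi'^2\le C\,\overline{a^{-3}}\le Cw^{-1/2}I$. Equation (12) gives $\overline{r^2a^{-3}}\le C\mu w^{-1/2}I$. By the Cauchy-Schwarz inequality,

$$\int|\tilde U|\,r|\chi\chi'|\le C\mu^{3/2}w^{-1/2}I=C\delta l^2I . \tag{13}$$

Let a dot denote $r\partial_r$, and put $P=r^2(W+\lambda)-l^2$. The equation reads $\ddot\chi=-P\chi+r^2\tilde U\chi$. Integrate the derivative of $F(\dot\chi^2+P\chi^2)-\dot F\chi\dot\chi+\frac12\ddot F\chi^2$ over $\ln r$. This gives

$$\overline{2P\,\partial F+F\,\partial P}=\tfrac12\overline{r^{-2}\dddot F}+\int\tilde U\chi\,(2F\dot\chi-\dot F\chi). \tag{14}$$

Take $F=y^{-j}$ with $j=1,2$. Both $r^{-2}\dddot F$ and $\tilde U\dot F$ are $O(\mu^2a^{-6})(w+\sigma)^{-j}$, and $\mu^2\overline{a^{-6}}\le C\delta^2l^2I$. With Eq. (13), the right side of Eq. (14) is $O(\delta l^2I)(w+\sigma)^{-j}$.

Put $D=2\sigma(\mu+\lambda+\sigma)+l^2$ and $D_\sigma=dD/d\sigma$. Where $a^2=W$, we have $P=-D+D_\sigma y-2y^2$. There the quantity averaged on the left of Eq. (14) equals

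$$E_1=2Dy^{-2}-D_\sigma y^{-1}\qquad\text{or}\qquad E_2=4Dy^{-3}-3D_\sigma y^{-2}+4y^{-1}.$$

For $W<w/8$, $E_j$ is obtained by evaluating $P$ and $\partial P$ at $a^2$ instead of $W$ and setting $\partial y=1$. In this region both $E_j$ and the true quantity are therefore $O(\mu+|W|)(w+\sigma)^{-j}$. By Eq. (12), their difference contributes $O(\delta^2l^2I)(w+\sigma)^{-j}$. Thus

$$|\overline{E_j}|\le C\delta l^2I\,(w+\sigma)^{-j}. \tag{15}$$

Since $dI_1/d\sigma=-I_2$, the derivative of $\sqrt D\,I_1$ is $-\overline{E_1}/(2\sqrt D)$. Moreover, $D\ge c\mu(w+\sigma)$, and $\sqrt D\,I_1\to\sqrt2$ as $\sigma\to\infty$. Integration gives $|lI-\sqrt2|\le C\delta lI$. Combining this with Eq. (15) at $\sigma=0$, we obtain

$$I=\frac{\sqrt2}l+O(\delta^2),\qquad \mu I_2(0)=\sqrt2\,\delta+O(\delta^2),\qquad l^2I_3(0)=\tfrac32\mu I_2(0)-I+O(\delta^2).$$

Insert these in Eq. (7). By Eq. (12), the region $W\le w/6$ contributes only $O(\delta^3)$. The result is Eq. (11). ∎

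*Proof of Theorem 1.* First let $l\le\mu$ and $\delta\le\delta_0$. Follow the $p$th eigenvalue of $h+\tau U_\pm$ from $\tau=0$, where it equals $\sqrt2\,n-\mu$, to $\tau=1$. While it lies in $[-1,1]$, the Hellmann-Feynman theorem gives its derivative as Eq. (11), which is $O(\delta)$.

If $|\sqrt2\,n-\mu|>\frac12$, the eigenvalue therefore keeps its sign. Otherwise $\mu^2=2n^2[1+O(\delta)]$, and the eigenvalue ends at $\mu^*_{p,l}-\mu+O(n^4/l^6)$. In both cases Lemma 2 gives the claim.

For $\mu<l$ we have $l^2/r^2-2W\ge2(l-\mu)>0$, so $\lambda_{p,l}>0$.

For $\delta>\delta_0$, put $l_1=\lceil(\mu^2/\delta_0)^{1/3}\rceil>l$. Here $\mu\ge\sqrt{K\delta_0}\,n$ and $n\ge K$, so for large $K$ we have $\sqrt2(2p+l_1+1)<\mu-1$. The first case then gives $\lambda_{p,l}\le\lambda_{p,l_1}<0$. ∎

All these thresholds lie strictly below $\sqrt2\,n$, and at fixed $n$ the shift in Eq. (2) grows as $l$ decreases. It tends to zero when $l/n^{2/3}\to\infty$. If instead $l^3/n^2$ tends to a large constant, the shift stays bounded away from zero as $n\to\infty$. Equation (1) therefore cannot hold with a uniformly vanishing error.

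***Chladni solitons*** – Let $\mathcal S_l$ consist of the functions $\Psi=X+iY\in\psi+\mathcal F$ with the following symmetry:

- $X$ is odd in $z$ and has angular components $\cos2jl\theta$, $j\ge0$.
- $Y$ is even in $z$ and has angular components $\sin(2j+1)l\theta$, $j\ge0$.

Equation (3) respects this symmetry. Every such function vanishes on the $l$ diameters $z=0$, $\sin l\theta=0$.

**Theorem 2.** *Let $l^3\ge Kn^2$, with $K$ large enough. There is a value $\mu_{p,l}$ obeying Eq. (2) at which the kernel of $L$ on the imaginary parts of $\mathcal S_l$ is spanned by one function $f(r,z)\sin l\theta$. For every small $\varepsilon$, Eq. (3) has a stationary solution*

$$\Psi=\psi+i\varepsilon f\sin l\theta+o(\varepsilon)\in\mathcal S_l$$

*at a chemical potential that tends to $\mu_{p,l}$ as $\varepsilon\to0$.*

*Proof.* Let $\mu$ lie in the error window of Eq. (2). Suppose that $\lambda_{p',l'}(\mu)=0$ for another pair with $l'\in\{l,3l,\dots\}$. The first case in the proof of Theorem 1 forces $2p'+l'+1=n$, so $l'\ge3l$. The shift in Eq. (2) for $(p',l')$ is then at most one third of that for $(p,l)$. For large $K$ the two windows are disjoint, a contradiction.

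Thus any zero eigenvalue in the window is simple. It is analytic in $\mu$, so the zeros are isolated. By Theorem 1, $\lambda_{p,l}$ changes sign at one of them, which we call $\mu_{p,l}$.

For $\Psi=\psi+\alpha+i\beta$, the stationary equations are

$$L_+\alpha+6\psi\alpha^2+2\alpha^3+2(\psi+\alpha)\beta^2=0,\qquad L\beta+(4\psi\alpha+2\alpha^2+2\beta^2)\beta=0 .$$

We solve them in $\{f\in H^2:r^2f\in L^2\}$ by Lyapunov-Schmidt reduction. Let $\varepsilon$ be the component of $\beta$ along the eigenfunction belonging to $\lambda_{p,l}(\mu)$. Since $L_+$ is invertible on odd functions, the implicit function theorem gives $\alpha=O(\varepsilon^2)$, and the rest of $\beta$ is $O(\varepsilon^3)$. The remaining equation is $\lambda_{p,l}(\mu)+O(\varepsilon^2)=0$, whose left side is continuous in $\mu$. The intermediate value theorem solves it. ∎

For $p=0$ we can treat all amplitudes and all $l\ge1$. A *spoke wheel* is a stationary solution in $\mathcal S_l$ with $X>0$ and $Y>0$ in the wedge $\Omega=\{z>0,\ 0<\theta<\pi/l\}$. Its zeros are exactly the $l$ diameters. The case $l=1$ is the solitonic vortex.

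**Theorem 3.** *Let $l\ge1$ and $\mu>1$.*

*(a) A spoke wheel exists if and only if $\lambda_{0,l}(\mu)<0$, and it is unique.*

*(b) It has at least $2l-2$ independent modes with real positive growth rates. Every eigenvalue of its linearised dynamics is real or purely imaginary.*

Part (a) adapts the argument of Ref. [6] to the trap. Part (b) proves, for spoke wheels, the instability found numerically in Refs. [3,4]. Integrals and scalar products are now three-dimensional, and $L_\Psi=-\nabla^2+2|\Psi|^2-2W$.

*Proof of (a).* The difference $d$ of two solutions satisfies

$$\langle d,L_{\Psi_1}d\rangle+\langle d,L_{\Psi_2}d\rangle+2\int(|\Psi_2|^2-|\Psi_1|^2)^2=0 .$$

For a wheel, $X$ and $Y$ are positive solutions of $L_\Psi f=0$ in $\Omega$, so $L_\Psi\ge0$ on perturbations within $\mathcal S_l$. The same holds for the kink if $\lambda_{0,l}\ge0$. For two such solutions all three terms vanish. Then $\operatorname{Re}d$ is a square-integrable multiple of $X_1$, hence zero, and $Y_1^2=Y_2^2$. This proves uniqueness, and nonexistence when $\lambda_{0,l}\ge0$.

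If $\lambda_{0,l}<0$, we minimise over $\mathcal S_l$ the energy of $\Psi=\psi+\alpha+i\beta$ relative to the kink,

$$\langle\alpha,L\alpha\rangle+\langle\beta,L\beta\rangle+\int(|\Psi|^2-\psi^2)^2 .$$

Taking moduli, we may assume $X,Y\ge0$ in $\Omega$. The first term is nonnegative. The second is at least $c_\mu\|\beta\|_{\mathcal F}^2-C_\mu\int_{\Omega_0}\beta^2$ for a bounded set $\Omega_0$, since the essential spectrum is positive. The quartic term controls this last integral. A minimising sequence therefore has $\beta$ bounded in $\mathcal F$, and so in $L^4$.

It follows that $\alpha(\psi+X)$, and hence $\psi\alpha$, is bounded in $L^2$. Strict positivity of $L_+$ on odd functions then bounds $\alpha$ in $\mathcal F$. By weak lower semicontinuity a minimiser exists. Its energy is negative, so $Y\not\equiv0$. The strong maximum principle gives $X,Y>0$ in $\Omega$. ∎

*Proof of (b).* Perturbations $d=\alpha+i\beta$ obey $2i\partial_td=\mathcal Ld$, where $\mathcal L$ has the quadratic form

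$$\mathcal Q[d]=\langle\alpha,L_\Psi\alpha\rangle+\langle\beta,L_\Psi\beta\rangle+4\int(X\alpha+Y\beta)^2 .$$

By elliptic regularity, $\Psi$ is analytic and the zero modes $\partial_z\Psi$, $\partial_\theta\Psi$ lie in $\mathcal F$. Call $d$ *symmetric* if $\alpha$ is odd and $\beta$ is even in $z$, and *antisymmetric* in the opposite case. The operator $\mathcal L$ preserves these two classes, and multiplication by $i$ exchanges them.

(i) *Monotonicity.* On $\Omega$ take $\alpha=\min(X_z,0)$ and $\beta=\max(Y_z,0)$. Then $\alpha=0$ at $z=0$, and $\beta=0$ on $\partial\Omega$. Testing $\mathcal L\partial_z\Psi=0$ with this pair and using $XY>0$ gives $\mathcal Q\le0$ on $\Omega$. As in (a), all three terms of $\mathcal Q$ are nonnegative, and their vanishing forces $\alpha=\beta=0$. The strong maximum principle then gives $X_z>0$ and $Y_z<0$ in $\Omega$.

(ii) *Antisymmetric perturbations.* Cut space along the half-planes $\theta=(j+\frac12)\pi/l$ into $2l$ pieces, imposing no condition on the cuts. In each piece, $X$ is even and $Y$ is odd about the central half-plane. So $\mathcal Q$ splits there into a part with $\alpha$ even and $\beta$ odd about that half-plane, and a part with the opposite parities. By symmetry it suffices to consider $z>0$, $0<\theta<\pi/(2l)$, with $\beta=0$ at $z=0$.

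If $A_1,A_2>0$ and $\mathcal L(A_1-iA_2)=0$, integration by parts gives

$$\mathcal Q=\int\left\{A_1^2\Big|\nabla\frac\alpha{A_1}\Big|^2+A_2^2\Big|\nabla\frac\beta{A_2}\Big|^2+4XYA_1A_2\Big(\frac\alpha{A_1}+\frac\beta{A_2}\Big)^2\right\}, \tag{16}$$

up to boundary terms. Factorisations of this kind are familiar from vortex stability theory [12]. We make two choices.

- If $\beta=0$ at $\theta=0$, we use the translation mode $(A_1,A_2)=(X_z,-Y_z)$.
- If $\alpha=0$ at $\theta=0$, we use the phase mode $(A_1,A_2)=(Y,X)$.

In both cases, on each face, either the perturbation component vanishes or the corresponding $A_j$ has zero normal derivative. So there are no boundary terms. By density, $\mathcal Q\ge0$ on all antisymmetric perturbations.

In the case of equality, $d$ is a combination of $\partial_z\Psi$ and $i\Psi$ on each piece. Square integrability excludes $i\Psi$. Continuity across the cuts then makes $d$ a single multiple of $\partial_z\Psi$.

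Let $\mathcal X$ be the orthogonal complement of the perturbations with period $2\pi/l$ in $\theta$. It is invariant under $\mathcal L$ and $i$. It has no axisymmetric component, so the essential spectrum of $\mathcal L$ on $\mathcal X$ is positive. It also excludes $\partial_z\Psi$. Hence $\mathcal L$ is strictly positive on the antisymmetric part of $\mathcal X$.

(iii) *Symmetric perturbations.* The rotation mode $\partial_\theta\Psi$ vanishes on the cuts. The function equal to $c_j\partial_\theta\Psi$ on the $j$th piece therefore lies in $\mathcal F$ and has $\mathcal Q=0$. It belongs to $\mathcal X$ if

$$\sum_{j\ \rm even}c_j=\sum_{j\ \rm odd}c_j=0 .$$

These functions form a space of dimension $2l-2$. None of its nonzero elements is a zero mode, because analyticity would make all the $c_j$ equal.

If $\mathcal L$ had fewer than $2l-2$ negative eigenvalues on the symmetric part of $\mathcal X$, some nonzero element would be orthogonal to all their eigenfunctions. Having $\mathcal Q=0$, it would be a zero mode. So there are at least $2l-2$ negative eigenvalues. The counting rule on the symmetric part of $\mathcal X$, with $\mathcal A=i^{-1}\mathcal L\,i$ and $\mathcal B=\mathcal L$, gives the growing modes.

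Finally, consider an eigenmode of the complexified dynamics with eigenvalue $\nu\ne0$, and let $d_s,d_a$ be its symmetric and antisymmetric parts. Pairing its two equations with these parts gives $\bar\nu\,\mathcal Q[d_s]=-\nu\,\mathcal Q[d_a]$. If $\mathcal Q[d_a]=0$, then $\mathcal Ld_a=0$ by (ii), and the mode vanishes. Otherwise $\nu^2$ is real. ∎

Theorems 1 and 3 together locate the onset of the large spoke wheels:

$$\mu_{0,l}=\sqrt2\left[l+1-\frac{4\pi^2+21}{72\,l}\right]+O(l^{-2}).$$

Above this window the wheel exists for every $\mu$. The cross and all higher wheels are linearly unstable along their entire branches.

These results concern the Gross-Pitaevskii limit, not the whole BEC-BCS crossover. We have not computed $K$ and $C$, excluded multiple crossings inside one error window, or counted the vortex rings of the solutions in Theorem 2. Equation (2) also does not cover $l\lesssim n^{2/3}$, where the mode reaches the Painlevé boundary layer of the cloud [13]. In particular, it gives no values for the pure vortex rings or the lowest thresholds, although its sign agrees with the shifts computed for them in Ref. [3].
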